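# Additivity of Morse–Novikov numbers of links and 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact oriented 3-manifold bounded by tori, and let $\mathrm{MN}(M,\xi)$ be the least number of critical points of a Morse map $M\to S^1$ in the class $\xi\in H^1(M;\mathbb Z)$. We show that this number is additive under connected sum of arbitrary links, for every class that is nonzero on the meridian of the summed component. More generally, we give a criterion for additivity along an incompressible torus. On each torus of the JSJ decomposition, the criterion holds outside a finite set of slopes. Formulas for split unions, cables and highly twisted satellites are also obtained.

**Keywords:** Morse–Novikov number, circle-valued Morse map, connected sum of links, JSJ decomposition, Heegaard splitting.

**MSC:** 57K10, 57K30, 57R70.

## 1. Introduction

We study the behaviour of the Morse–Novikov number $\mathrm{MN}(M,\xi)$ when a 3-manifold $M$ is cut along spheres and tori. This number vanishes exactly on the fibred classes. Baker [1] proved that it is additive under connected sum of knots. For a link it depends on a class $\xi$ in a lattice of higher rank. Chen, Endo and Pajitnov [6] proved that a class which is nonzero on the meridian of the summed component is fibred exactly when both summands are. They raised the problem of additivity for links [6, §9].

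We prove this additivity (Theorem 2.2). It is a special case of a criterion for cutting along tori (Theorem 2.4). The criterion involves only one piece adjacent to the torus and an upper bound for $\mathrm{MN}(M,\xi)$. Outside finitely many slopes on each JSJ torus, it reduces the computation of $\mathrm{MN}$ to the hyperbolic pieces (Corollary 2.5). All classes considered here are integral.

The Morse–Novikov number of a link was introduced by Pajitnov, Rudolph and Weber [15]. Goda [10] studied it in the form of the handle number of a sutured manifold. Manjarrez-Gutiérrez [14] proved additivity for a-small knots, and Baker [1] proved additivity and invariance under cabling for all knots. Baker and Manjarrez-Gutiérrez showed that the handle number is a bounded function of the class [2], and extended Haken's lemma to product annuli [3]. Eisenbud and Neumann [7] showed that fibredness can be checked on the JSJ pieces. For ordinary Heegaard splittings, the effect of complicated gluings along tori was studied in [4].

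We follow Baker's scheme: realize the Morse–Novikov number by an incompressible surface, and cut the complement of this surface along product surfaces. The new step is to prove that the surface meets a given torus in coherently oriented curves. It rests on a bound for the Euler characteristic of certain $I$-bundles (Lemma 4.1).

The main results are stated in §2. In §3 additivity is reduced to coherence (Proposition 3.5). The bound for $I$-bundles is proved in §4, and coherence in §5 (Proposition 5.1). In §6 we treat split unions and derive the remaining statements.

## 2. Basic notions and statement of the main results

**Definition 2.1.** (A) Let $M$ be a compact oriented 3-manifold whose boundary is empty or consists of tori. A class $\xi\in H^1(M;\mathbb Z)$ is *regular* if it is nonzero on every component of $M$ and of $\partial M$. For a regular class, $\mathrm{MN}(M,\xi)$ is the least number of critical points of a Morse map $f\colon M\to S^1$ in the class $\xi$ such that $f|_{\partial M}$ is a submersion.

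(B) For a link $L\subset S^3$ with exterior $E(L)$, put $\mathrm{MN}(L,\xi):=\mathrm{MN}(E(L),\xi)$. If $L$ is oriented, $\mathrm{MN}(L)$ corresponds to the class equal to $1$ on all positive meridians. If $L$ is a connected sum or a split union of $L_1$ and $L_2$, then $\xi_i\in H^1(E(L_i);\mathbb Z)$ denotes the class with the same values on meridians as $\xi$.

**Theorem 2.2.** *Let $L_1,L_2$ be nonempty links in $S^3$.*

(A) *Let $L=L_1\#L_2$ be a connected sum along any two components, and let $\mu$ be the meridian of the summed component. For every regular class $\xi$ with $\xi(\mu)\ne0$,*
$$\mathrm{MN}(L,\xi)=\mathrm{MN}(L_1,\xi_1)+\mathrm{MN}(L_2,\xi_2).$$
*In particular, $\mathrm{MN}(L_1\#L_2)=\mathrm{MN}(L_1)+\mathrm{MN}(L_2)$ for oriented links.*

(B) *Let $L=L_1\sqcup L_2$ be the split union. For every regular class $\xi$,*
$$\mathrm{MN}(L,\xi)=\mathrm{MN}(L_1,\xi_1)+\mathrm{MN}(L_2,\xi_2)+2.$$

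The condition $\xi(\mu)\ne0$ cannot be dropped. The exterior of a sum of two positive Hopf links is $P\times S^1$, where $P$ is a pair of pants and the factor $S^1$ is $\mu$. Let $\xi$ vanish on $\mu$ and equal $1$ on the other two meridians. This class is regular, and both $\xi_i$ are fibred. But $\xi$ is not fibred, since its kernel in $\pi_1(P\times S^1)$ is not finitely generated.

**Notation 2.3.** Let $M$ be connected and irreducible, and let $\mathcal T$ be a finite nonempty family of disjoint incompressible tori in its interior.

(A) Denote by $M_{\mathcal T}$ the result of cutting $M$ along $\mathcal T$, and call its components *pieces*. Restrictions of $\xi$ are again denoted by $\xi$. If $T\in\mathcal T$ and $\xi|_T\neq0$, let $s_T(\xi)$ be the slope on $T$ on which $\xi$ vanishes.

(B) Let $X$ be a Seifert piece with base orbifold $O$ and regular fibre $\varphi$, and suppose that $\xi(\varphi)\ne0$. Then the fibres can be oriented coherently. Averaging over the resulting circle action gives a closed 1-form in the class $\xi$ that vanishes nowhere on the fibres. Hence
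$$\mathrm{MN}(X,\xi)=0. \tag{1}$$
Put $e(X,\xi):=|\chi(O)|\,|\xi(\varphi)|/d$, where $d$ is the divisibility of $\xi|_X$.

(C) A piece $X$ is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. We fix cusp cross-sections of $X$ and write $\ell(s)$ for the Euclidean length of a slope $s$ on $\partial X$.

**Theorem 2.4.** *Each hyperbolic manifold $X$ with fixed cusp cross-sections has a constant $c(X)$ such that the following holds. Let $M$ and $\mathcal T$ be as in Notation 2.3, let $\xi$ be a regular class, and put $k=\mathrm{MN}(M,\xi)$. Let $\mathcal T'\subseteq\mathcal T$. Suppose that every $T\in\mathcal T'$ has $\xi|_T\ne0$ and adjoins a piece $X$ of one of the following kinds:*

(a) *$X$ is a Seifert piece, $\xi(\varphi)\neq0$, and $X$ contains a component of $\partial M$;*

(b) *$X$ is a Seifert piece, $\xi(\varphi)\ne0$, and $e(X,\xi)>k/2$;*

(c) *$X$ is hyperbolic, and $\ell(s_T(\xi))>c(X)(k+1)$.*

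*Then $\mathrm{MN}(M,\xi)=\mathrm{MN}(M_{\mathcal T'},\xi)$.*

**Corollary 2.5.** (A) *Let $M$ be connected and irreducible, with a nonempty family $\mathcal T$ of JSJ tori. Each $T\in\mathcal T$ carries a finite set of slopes $S_T$ with the following property. If $\xi$ is regular, and $\xi|_T\ne0$ and $s_T(\xi)\notin S_T$ for all $T$ in a subfamily $\mathcal T'$, then $\mathrm{MN}(M,\xi)=\mathrm{MN}(M_{\mathcal T'},\xi)$.*

*In particular, suppose that $H_1(T;\mathbb Q)\to H_1(M;\mathbb Q)$ is injective for all $T\in\mathcal T$. Then, for regular classes outside finitely many hyperplanes,*
$$\mathrm{MN}(M,\xi)=\sum_{X\ \mathrm{hyperbolic}}\mathrm{MN}(X,\xi).$$

(B) *Let $L$ be a non-split link other than the unknot. Let $L'$ be obtained by replacing one component with a cable, possibly disconnected, of non-meridional slope $\varphi$. If $\xi$ is regular for $L'$ and $\xi(\varphi)\ne0$, then $\mathrm{MN}(L',\xi)=\mathrm{MN}(L,\xi|_{E(L)})$.*

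(C) *Let $K$ be a nontrivial knot. Fix a pattern with nonzero winding number whose exterior $X$ in the solid torus is hyperbolic. Let $K_n$ be the $n$-twisted satellite of $K$, and let $\xi_n$ be the restriction to $X$ of its meridional class. For all but finitely many $n$,*
$$\mathrm{MN}(K_n)=\mathrm{MN}(K)+\mathrm{MN}(X,\xi_n).$$

## 3. Optimal surfaces and cutting along tori

**Definition 3.1.** (A) A *cobordism* is a compact oriented 3-manifold $N$ whose boundary is the union of disjoint surfaces $R_-$, $R_+$ and of *vertical* annuli joining $\partial R_-$ to $\partial R_+$. Consider Morse functions $f\colon N\to[0,1]$ with $f^{-1}(0)=R_-$ and $f^{-1}(1)=R_+$ that have only interior critical points and restrict to submersions on the vertical annuli. If $m_i$ is the number of critical points of index $i$, put
$$h(N):=\min_f\,(m_1+m_2-m_0-m_3).$$
This is the handle index of [1, 2].

(B) A *$\xi$-surface* is a cooriented properly embedded surface $R\subset M$ that is dual to $\xi$ and meets each boundary torus in coherently cooriented essential curves. Cutting $M$ along $R$ gives a cobordism $M_R$. We take $R_+$ to be the copy of $R$ along which the coorientation points out of $M_R$.

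After reordering the critical points, the middle level of $f$ is a Heegaard surface $\Sigma$: it divides each component of $N$ into two compression bodies. Every Heegaard surface arises in this way. Counting Euler characteristics gives
$$h(N)=\min_\Sigma\Big(\tfrac12\chi(R_-)+\tfrac12\chi(R_+)-\chi(\Sigma)\Big). \tag{2}$$
If every component of $N$ meets both $R_-$ and $R_+$, the compression bodies can be built without 0- and 3-handles. In that case there is a function with exactly $h(N)$ critical points, all of index 1 or 2.

We use the following known forms of Haken's lemma.

**Lemma 3.2** ([5, Lemma 1.1], [3, §3]). *Let $\Sigma$ be a Heegaard surface of a cobordism $N$ such that $R_\pm$ have no sphere components.*

(A) *If $N$ is reducible, then some essential sphere meets $\Sigma$ in one circle.*

(B) *If $N$ is irreducible and $R_-\cup R_+$ is compressible, then some compressing disc for $R_-\cup R_+$ meets $\Sigma$ in one circle.*

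(C) *If $N$ is irreducible, then every incompressible annulus with one boundary circle in $R_-$ and the other in $R_+$ is isotopic, rel boundary, to an annulus meeting $\Sigma$ in one core circle.*

Let $N'$ be obtained by cutting $N$ along this sphere, disc or annulus. In (A) the two new spheres are capped with balls. In (B) the two copies of the disc are added to $R_\pm$. In (C) the two copies of the annulus become vertical.

Each compression body is cut along a disc or a spanning incompressible annulus, and such a cut again yields compression bodies. So $\Sigma$ induces a Heegaard surface of $N'$. It is obtained by compressing $\Sigma$ in (A) and (B), and by cutting $\Sigma$ in (C). Taking $\Sigma$ minimal in (2), we get, respectively,
$$h(N')\le h(N)-2,\qquad h(N')\le h(N)-1,\qquad h(N')\le h(N). \tag{3}$$

The next lemma adapts arguments of [1, 2].

**Lemma 3.3.** *For a regular class $\xi$, the number $\mathrm{MN}(M,\xi)$ is the minimum of $h(M_R)$ over all $\xi$-surfaces $R$. The minimum is attained by a surface with the following properties:*

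(i) *every component of $M_R$ meets both $R_-$ and $R_+$;*

(ii) *every ball in $M$ whose boundary misses $R$ is disjoint from $R$;*

(iii) *if $M_R$ is irreducible and $R$ has no sphere components, then $R$ is incompressible.*

*Proof.* *Step 1.* Suppose that a component $Q$ of $M_R$ misses $R_-$; the case of $R_+$ is symmetric. Then $\partial Q$ is a null-homologous union of closed components of $R$, and on their other side lie components of $M_R$ different from $Q$. So $R'=R\setminus\partial Q$ is a $\xi$-surface.

Place the function on $Q$ below the function on the rest of $M_R$, and add collars to the remaining components of $R_-$. This shows that $h(M_{R'})\le h(M_R)$. Repeating the operation, we reach a surface with property (i).

For a surface with property (i), a function on $M_R$ with $h(M_R)$ critical points closes up to a Morse map in the class $\xi$. Hence $\mathrm{MN}(M,\xi)\le h(M_R)$ for every $\xi$-surface. A regular level of a minimal Morse map gives the opposite inequality.

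*Step 2.* Among the surfaces attaining the minimum, choose $R$ that minimizes first $\sum_j(2-\chi(R_j))^2$, summed over the components, and then the number of components. By Step 1 it has property (i).

Suppose that a ball as in (ii) contains components of $R$. An innermost one is the whole boundary of a component of $M_R$. This contradicts (i), so (ii) holds.

*Step 3.* Suppose that (iii) fails. Take the disc given by Lemma 3.2(B), say with boundary in $R_+$, and let $R'$ be the compression of $R$ along it. Then $M_{R'}$ is the union of $N'$ and of a cobordism from $R'$ to $R$ with one critical point, of index 1. By (3), $h(M_{R'})\le h(M_R)$. A compression strictly decreases the sum in Step 2, which is a contradiction. ∎

We call a surface given by Lemma 3.3 *optimal*. If $M$ is irreducible, then (ii) shows that an optimal surface $R$ has no sphere components and that $M_R$ is irreducible. By (iii), $R$ is then incompressible.

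**Lemma 3.4.** *Let $\mathcal T'$ be a family of disjoint tori in the interior of $M$, with $\xi$ nonzero on each. Then $\mathrm{MN}(M,\xi)\le\mathrm{MN}(M_{\mathcal T'},\xi)$.*

*Proof.* Take a minimal Morse map on $M_{\mathcal T'}$. Its restrictions to the two copies of a torus $T$ are homotopic fibrations over $S^1$, so they are isotopic. Hence the map extends over a collar $T\times[0,1]$ as a submersion on each torus $T\times\{t\}$.

The class of the resulting map differs from $\xi$ by an integer combination of the classes dual to the tori. We remove this difference by composing, on each collar, with a loop of rotations of $S^1$ depending on $t$. No critical points are created. ∎

**Proposition 3.5.** *Let $M$ be irreducible, and let $\mathcal T'$ be a family of disjoint incompressible tori, with $\xi$ nonzero on each. Suppose that an optimal surface $R$ meets each of these tori in coherently cooriented essential curves. Then $\mathrm{MN}(M,\xi)=\mathrm{MN}(M_{\mathcal T'},\xi)$.*

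*Proof.* The surface $R$ cuts the tori into incompressible annuli in $M_R$. By coherence, each annulus joins $R_-$ to $R_+$. Cut $M_R$ along these annuli, one at a time. Each cut preserves irreducibility and, by (3), does not increase $h$.

The result is $(M_{\mathcal T'})_{R'}$, where $R'$ is $R$ cut along the tori. By coherence, $R'$ is a $\xi$-surface in $M_{\mathcal T'}$. Lemma 3.3 gives
$$\mathrm{MN}(M_{\mathcal T'},\xi)\le h(M_R)=\mathrm{MN}(M,\xi).$$
The opposite inequality is Lemma 3.4. ∎

## 4. $I$-bundles with both ends on $R_+$

In this section $M$ is connected and irreducible, $R$ is an optimal surface, $N=M_R$ and $k=\mathrm{MN}(M,\xi)$. Ordinary homology bounds only the genus of the base of an $I$-bundle. To bound its Euler characteristic we pass to finite covers, as in the approximation of $L^2$-Betti numbers.

**Lemma 4.1.** *Let $E\subset N$ be an $I$-bundle over a compact surface $C$, which may be disconnected or non-orientable. Suppose that the associated $\partial I$-bundle $S$ lies in $R_+$. Let $b_0$ be the number of circles of $\partial S$ that are null-homotopic in $M$. Then*
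$$-\chi(C)\le k/2+b_0 .$$

*Proof.* *Step 1.* By Lemma 3.3(i), there is a function on $N$ with $k$ critical points, all of index 1 or 2. Since $\chi(R_-)=\chi(R_+)$, there are $k/2$ of each index. So, up to homotopy, $N$ is obtained from $R_+$ by attaching $k/2$ one-cells and $k/2$ two-cells.

*Step 2.* The manifold $M$ is irreducible and has positive first Betti number. Hence $\pi_1(M)$ is torsion-free, and it is residually finite [12].

Let $b$ be the number of circles of $\partial S$, and fix $n\ge1$. Choose a finite quotient of $\pi_1(M)$ in which every circle of $\partial S$ that is not null-homotopic has order at least $n$. Let $D$ be the order of this quotient, and mark preimages in the corresponding cover by tildes. Then
$$|\partial\tilde S|\le D\,(b_0+b/n),\qquad \dim H_2(\tilde N,\tilde R_+)\le Dk/2. \tag{4}$$
Here and below, homology has rational coefficients.

*Step 3.* Let $H^-_*\subset H_*(\tilde S)$ be the anti-invariant part for the involution of the double cover $\tilde S\to\tilde C$. Its Euler characteristic is $\chi(\tilde S)-\chi(\tilde C)=D\chi(C)$. Therefore
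$$\dim H_1^-\ge-D\chi(C).$$
The space $H_1^-$ maps to zero in $H_1(\tilde C)=H_1(\tilde E)$, and hence in $H_1(\tilde N)$. So its image in $H_1(\tilde R_+)$ has dimension at most $\dim H_2(\tilde N,\tilde R_+)$.

The kernel of $H_1(\tilde S)\to H_1(\tilde R_+)$ lies in the radical of the intersection form of $\tilde S$. This radical is spanned by the boundary circles. By (4),
$$-D\chi(C)\le Dk/2+D(b_0+b/n).$$
Divide by $D$ and let $n\to\infty$. ∎

## 5. Coherence of an optimal surface on the tori

Let $M$, $\mathcal T$, $\xi$ and $k$ be as in Theorem 2.4. Isotope an optimal surface $R$ so that it meets $\mathcal T$ transversally in the least possible number of curves. These curves are then essential, and $R_X:=R\cap X$ is incompressible in each piece $X$.

No component of $R_X$ is a boundary-parallel annulus. An outermost annulus parallel into $\mathcal T$ could be removed by an isotopy. An annulus parallel into $\partial M$ would have incoherent boundary. Since $\partial X$ consists of tori, it follows that $R_X$ is boundary-incompressible [11, §1.2].

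**Proposition 5.1.** *For a suitable constant $c(X)$, the following holds. If $\xi|_T\ne0$ and $T$ adjoins a piece $X$ of kind* (a), (b) *or* (c), *then the curves of $R\cap T$ are coherently cooriented.*

*Proof.* The curves have slope $s=s_T(\xi)$. Suppose that they are not coherent. Then two consecutive curves bound an annulus $A\subset T$ with both coorientations pointing out of $A$. In $N=M_R$ we thus have $\partial A\subset R_+$. This property is preserved by isotopies of $M$ that keep $\mathcal T$ invariant, and we use such isotopies freely.

***Case 1.*** *$X$ is a Seifert piece and $\xi(\varphi)\ne0$.*

After an isotopy, each component of $R_X$ is horizontal or vertical [11, §1.2]. Since $\xi(\varphi)\neq0$, some component is horizontal. It meets every fibre, so all components are horizontal. The fibres are coherently oriented, so $R_X$ cuts $X$ into products $C\times I$, with $I$ running along the fibres. In particular, all components of $R_X$ are parallel to one connected surface $C$, which is a fibre of a fibration $X\to S^1$.

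The product containing $A$ has both ends on $R_+$. It meets every boundary torus of $X$ in annuli whose two boundary curves have opposite coorientations. On a component of $\partial M$ this is impossible. This excludes (a).

The class of $C$ is primitive, and $\xi|_X$ is a multiple of it. So $C$ meets a regular fibre in $|\xi(\varphi)|/d$ points, and $-\chi(C)=e(X,\xi)$. All boundary circles of $C$ are essential in $M$. Lemma 4.1 gives $e(X,\xi)\le k/2$, which excludes (b).

***Case 2.*** *$X$ is hyperbolic.*

*Step 1.* Decompose $X$ into truncated convex ideal polyhedra [8]. Faces and edges in $\partial X$ are called *boundary* faces and edges, and the others are called *interior*. Components of $R_X$ that are boundary-parallel tori can be placed in a collar of $\partial X$. We remove this collar from $X$.

We use two standard facts [13, §4], [9].

* After an isotopy, $R_X$ meets the polyhedra in *normal discs*. The boundary of a normal disc is not contained in one face and crosses each edge at most once. It contains no arc joining an interior edge to an adjacent boundary edge.
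* Assign to each corner of a normal disc $\Delta$ an angle $\theta$: the dihedral angle if the corner is on an interior edge, and $\pi/2$ if it is on a boundary edge. Then
$$a(\Delta):=\sum(\pi-\theta)-2\pi\ge0 .$$
Equality holds only for discs parallel to a boundary face and for *bigons*, that is, discs cutting off a neighbourhood of one interior edge.

Let $t$ be the total number of types of normal discs, and let $q$ be the largest number of sides of such a disc. Let $a_0$ be the least positive value of $a$, and let $\delta$ be the largest diameter of a boundary face. These numbers depend only on $X$.

*Step 2.* The normal discs cut the polyhedra into regions. Call a region a *slab* if it lies between two consecutive discs of the same type, and *exceptional* otherwise. A stack of parallel discs has two outer sides. So there are at most $2t$ incidences between discs and exceptional regions.

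Call a slab *positive* if both of its discs belong to $R_+$. Glue the positive slabs to one another along their common rectangles in interior faces. The result is an $I$-bundle $E$ over a compact surface $C$. This surface is tiled by polygons, one for each positive slab.

Call a side of a polygon *free* if it lies in an interior face and has not been glued. A slab sharing a rectangle with a positive slab is itself positive. So each free side abuts an exceptional region, and there are at most $2tq$ free sides.

*Step 3.* The map $E\to N$ is injective, except possibly on the fibres over endpoints of free sides. Trimming $C$ near these points makes it an embedding and does not change the topology of $C$.

A circle of $\partial S$ that lies over no free side is a component of $\partial R_X$, so it is essential in $M$. Hence $b_0\le4tq$, and Lemma 4.1 gives
$$-\chi(C)\le k/2+4tq. \tag{5}$$

*Step 4.* Let $\Theta_v$ be the total angle at a vertex $v$ of the tiling of $C$. The combinatorial Gauss–Bonnet formula reads
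$$\sum_\Delta a(\Delta)=-2\pi\chi(C)+\sum_{v\notin\partial C}(2\pi-\Theta_v)+\sum_{v\in\partial C}(\pi-\Theta_v).$$
At an interior vertex $\Theta_v=2\pi$. At a boundary vertex that is not an endpoint of a free side, $\Theta_v=\pi$. There are at most $4tq$ other vertices, and each contributes at most $\pi$.

Let $p$ be the number of positive slabs with $a>0$. By (5),
$$p\le\frac{\pi k+12\pi tq}{a_0}. \tag{6}$$

*Step 5.* Let $\gamma$ be a component of $\partial A$. It consists of arcs in boundary faces, and each arc is a side of a normal disc. Consider the region adjoining this disc on the side of $A$. If it is a slab, then its rectangle along the arc lies in $A$. Since $\partial A\subset R_+$, this slab is positive.

Discs parallel to a boundary face do not meet $\partial X$. So at most $q(2p+2t)$ arcs of $\gamma$ belong to discs other than bigons.

Suppose that two consecutive arcs of $\gamma$ belong to bigons. These bigons share a side in an interior face, and this side is parallel to exactly one interior edge of that face. Thus the two arcs cut off the same vertex of the tiling of $T$. In the universal cover of $T$, a run of consecutive bigon arcs therefore stays within distance $\delta$ of one vertex.

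Since $\gamma$ is essential, it is not a single such run. Each run gives a displacement of at most $2\delta$, and each other arc gives at most $\delta$. Hence
$$\ell(s)\le3\delta q\,(2p+2t).$$
By (6), the right-hand side is at most $c(X)(k+1)$, where
$$c(X):=6\delta q\Big(t+\frac{12\pi tq}{a_0}\Big).$$
This excludes (c). ∎

Propositions 3.5 and 5.1 together prove Theorem 2.4.

## 6. Split unions, connected sums and satellites

**Proof of Theorem 2.2(B).** Write $L$ as a split union of non-split links $\Lambda_1,\dots,\Lambda_m$. This decomposition is unique. It suffices to prove that
$$\mathrm{MN}(L,\xi)=\sum_{j=1}^m\mathrm{MN}(\Lambda_j,\xi)+2(m-1). \tag{7}$$
We use induction on $m$, the case $m=1$ being trivial.

*Step 1.* Suppose that $L=L'\sqcup L''$, so that $E(L)=E(L')\#E(L'')$. Take optimal surfaces for $L'$ and $L''$, and Heegaard surfaces of their complements that are minimal in (2). Form the connected sum at points of these Heegaard surfaces. The Euler characteristic of the Heegaard surface drops by 2, so
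$$\mathrm{MN}(L,\xi)\le\mathrm{MN}(L',\xi)+\mathrm{MN}(L'',\xi)+2.$$
This gives the inequality $\le$ in (7).

*Step 2.* Let $m\ge2$, and let $R$ be an optimal surface in $M=E(L)$. Suppose that $M_R$ is irreducible and $R$ has no sphere components. Then $R$ is incompressible by Lemma 3.3(iii), so $M$ is irreducible. This is false, so one of the following two cases occurs.

*Case 1: $R$ has a sphere component $Z$.* Cap its two copies in $M_R$ with balls, one containing a minimum and the other a maximum. This lowers $h$ by at least 2.

*Case 2: $R$ has no sphere components and $M_R$ is reducible.* Cut $M_R$ along the sphere $Z$ given by Lemma 3.2(A), and cap with balls. By (3), this also lowers $h$ by at least 2.

In both cases $Z$ is essential in $M$, by Lemma 3.3(ii). So $Z$ splits $L$ into nonempty links $L'$ and $L''$. The new cobordism is $E(L')\sqcup E(L'')$ cut along a $\xi$-surface. By Lemma 3.3,
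$$\mathrm{MN}(L',\xi)+\mathrm{MN}(L'',\xi)\le\mathrm{MN}(L,\xi)-2.$$
The induction hypothesis now gives the inequality $\ge$ in (7). ∎

**Proof of Theorem 2.2(A).** The split summands of $L_i$ that do not contain the summed component are also split summands of $L$. By part (B), they contribute equally to both sides. So we may assume that $L_1$ and $L_2$ are non-split. We may also assume that neither is the unknot, since the formula is then trivial.

Each $E(L_i)$ is now irreducible with incompressible boundary. The two swallow-follow tori give a decomposition
$$E(L)=E(L_1)\cup(P\times S^1)\cup E(L_2),$$
where $P$ is a pair of pants. Thus $E(L)$ is irreducible, and both tori are incompressible. The inclusions $E(L_i)\subset E(L)$ send meridians to meridians, so $\xi$ restricts to $\xi_i$.

The piece $P\times S^1$ has fibre $\mu$ and contains a component of $\partial E(L)$. Since $\xi(\mu)\ne0$, it is of kind (a). Theorem 2.4 and (1) give the formula. ∎

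**Proof of Corollary 2.5.** By Lemma 3.3, $\mathrm{MN}$ is the handle number function of [2]. It is proved there that, for fixed $M$, this function is bounded on regular classes and is unchanged when a class is multiplied by a positive integer.

(A) Let $k_0$ be an upper bound for $\mathrm{MN}(M,\cdot)$, and let $T\in\mathcal T$. If $T$ adjoins a hyperbolic piece $X$, put into $S_T$ the finitely many slopes of length at most $c(X)(k_0+1)$.

Suppose now that both sides of $T$ are Seifert pieces. If one of them has $\chi(O)=0$, there are two possibilities.

* It is the twisted $I$-bundle over the Klein bottle. Its first Betti number is 1, so only one slope can occur as $s_T(\xi)$. Put this slope into $S_T$.
* It is $T^2\times I$. Then $M$ is a torus bundle with Anosov monodromy, and every class vanishes on $T$.

Otherwise, the fibres $\varphi,\varphi'$ of the two sides are distinct slopes, and both base orbifolds $O,O'$ have negative Euler characteristic. Write $\iota$ for the geometric intersection number. If $s=s_T(\xi)\neq\varphi$, then $|\xi(\varphi)|/d\ge\iota(s,\varphi)$, and similarly for $\varphi'$. So condition (b) holds on at least one side, unless
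$$|\chi(O)|\,\iota(s,\varphi)\le k_0/2\qquad\text{and}\qquad|\chi(O')|\,\iota(s,\varphi')\le k_0/2 .$$
Only finitely many slopes satisfy both inequalities. Put them into $S_T$.

Finally, add to each $S_T$ the fibre slopes of the adjacent Seifert pieces. The first assertion now follows from Theorem 2.4. Under the injectivity assumption, each equation $\xi(s)=0$ with $s\in S_T$ defines a hyperplane. We may assume that each $S_T$ is nonempty, so that $\xi|_T\neq0$ outside these hyperplanes. The second assertion then follows from the first and from (1).

(B) The exterior $E(L')$ is the union of $E(L)$ and a cable space along an incompressible torus. The cable space is a Seifert piece with fibre $\varphi$, and it is of kind (a). Apply Theorem 2.4 and (1).

(C) We have $E(K_n)=E(K)\cup_T X$. On $E(K)$ the meridional class of $K_n$ is a nonzero multiple of the generator. By Lemma 3.4,
$$\mathrm{MN}(K_n)\le\mathrm{MN}(K)+\mathrm{MN}(X,\xi_n),$$
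and the right-hand side is bounded independently of $n$. The slope $s_T(\xi_n)$ is the longitude of $K$. As slopes on $\partial X$, these are pairwise distinct, so their lengths tend to infinity. Condition (c) therefore holds for all but finitely many $n$, and Theorem 2.4 gives equality. ∎

## References

1. K. L. Baker, *The Morse–Novikov number of knots under connected sum and cabling*, J. Topol. 14 (2021); arXiv:2001.03587.
2. K. L. Baker, F. Manjarrez-Gutiérrez, *Morse–Novikov numbers, tunnel numbers, and handle numbers of sutured manifolds*, arXiv:2209.13124.
3. K. L. Baker, F. Manjarrez-Gutiérrez, *Handle numbers of guts of sutured manifolds and nearly fibered knots*, arXiv:2305.08928.
4. D. Bachman, R. Derby-Talbot, E. Sedgwick, *Heegaard structure respects complicated JSJ decompositions*, arXiv:0911.5078.
5. A. J. Casson, C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.
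6. L. Chen, H. Endo, A. Pajitnov, *Morse–Novikov theory for links*, arXiv:2606.24009.
7. D. Eisenbud, W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Stud. 110, Princeton, 1985.
8. D. B. A. Epstein, R. C. Penner, *Euclidean decompositions of noncompact hyperbolic manifolds*, J. Differential Geom. 27 (1988), 67–80.
9. D. Futer, J. S. Purcell, *Links with no exceptional surgeries*, Comment. Math. Helv. 82 (2007), 629–664.
10. H. Goda, *Heegaard splitting for sutured manifolds and Murasugi sum*, Osaka J. Math. 29 (1992), 21–40.
11. A. Hatcher, *Notes on basic 3-manifold topology*.
12. J. Hempel, *Residual finiteness for 3-manifolds*, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton, 1987, 379–396.
13. M. Lackenby, *Word hyperbolic Dehn surgery*, Invent. Math. 140 (2000), 243–282.
14. F. Manjarrez-Gutiérrez, *Additivity of handle number and Morse–Novikov number of a-small knots*, arXiv:1109.4553.
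15. A. Pajitnov, L. Rudolph, C. Weber, *The Morse–Novikov number for knots and links*, St. Petersburg Math. J. 13 (2002), 417–426.
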